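\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}
\swapnumbers
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\title[A short proof of Contreras' theorem]
{A short proof of Contreras' theorem on the $C^2$ Ma\~n\'e conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip +4pt

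\begin{abstract}
Contreras proved that if the Ma\~n\'e set of a Tonelli Lagrangian is hyperbolic, then a $C^2$ small potential makes it contain a periodic orbit. With a theorem of Contreras, Figalli and Rifford, this gives Ma\~n\'e's conjecture on surfaces in the $C^2$ topology. We give a short proof. The potential is a channel around a pseudo-orbit, one comparison of actions traps the new Ma\~n\'e set in the channel, and expansivity makes it periodic. The proof uses no shadowing, no invariant manifolds and no crossing lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Throughout, $M$ is a closed connected riemannian manifold and $L:TM\to\R$ is a {\it Tonelli Lagrangian}: a $C^2$ function whose fiberwise Hessian $\partial^2_{vv}L$ is bounded below by a positive multiple of the metric. Write $\varphi_t$ for its Euler-Lagrange flow, $E_L=\partial_vL\cdot v-L$ for its energy, and $A_L(\gamma)=\int L(\gamma,\dot\gamma)\,dt$ for the action of a curve.

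For $k\in\R$ let $\Phi_k(x,y)$ be the infimum of $A_{L+k}$ over the absolutely continuous curves from $x$ to $y$, of any positive duration. The {\it critical value} $c=c(L)$ is the supremum of the $k$ for which $\Phi_k$ takes the value $-\infty$. A curve $\gamma:\R\to M$ is {\it semi-static} if
$$
\forall s<t\qquad A_{L+c}(\gamma|_{[s,t]})=\Phi_c(\gamma(s),\gamma(t)),
$$
and it is {\it static} if this action always equals $-\Phi_c(\gamma(t),\gamma(s))$. The velocity vectors of the semi-static curves form the {\it Ma\~n\'e set} $\cN(L)$, and those of the static curves form the {\it Aubry set} $\cA(L)$. It is classical \cite{Ma,CIbook} that these curves solve the Euler-Lagrange equation, that both sets are compact and invariant, and that
$$
\emptyset\ne\cA(L)\subset\cN(L)\subset\cE:=E_L^{-1}\{c(L)\}.
$$
We count singularities of the flow among its periodic orbits.

\begin{Definition}
Let $Y$ be the vector field of $\varphi_t$. A compact invariant set $K\subset\cE$ without singularities is {\it hyperbolic} if there is a continuous invariant splitting $T\cE|_K=E^s\oplus\R Y\oplus E^u$ such that $\|D\varphi_{T_0}|_{E^s}\|<1$ and $\|D\varphi_{-T_0}|_{E^u}\|<1$ for some $T_0>0$.
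\end{Definition}

Hyperbolic singularities are also admitted in a hyperbolic set, but they play no role in the proof. Consider the following sets of potentials:
\begin{align*}
\cH^2(L)&:=\{\phi\in C^2(M,\R)\mid \cN(L+\phi)\text{ is hyperbolic}\},\\
\cP^2(L)&:=\{\phi\in C^2(M,\R)\mid \cN(L+\phi)\text{ contains a periodic orbit}\},\\
\cH\cP^2(L)&:=\{\phi\in C^2(M,\R)\mid \cN(L+\phi)\text{ is one hyperbolic periodic orbit}\}.
\end{align*}
Closures and interiors refer to the $C^2$ topology. Our aim is a short proof of the main theorem of \cite{Co}.

\begin{MainThm}[Contreras]\label{TA}
$\cH^2(L)\subset\overline{\cP^2(L)}$.
\end{MainThm}

We prove a slightly stronger statement, in which only a part of the Aubry set has to be hyperbolic.

\begin{MainThm}\label{TB}
Let $K\subset\cA(L)$ be a non-empty hyperbolic set without periodic orbits. Then there are $\phi\in C^\infty(M,\R)$, of arbitrarily small $C^2$ norm, such that every orbit in $\cN(L+\phi)$ is periodic.
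\end{MainThm}

Indeed, suppose that $\cA(L+\phi_0)$ is hyperbolic, as it is when $\phi_0\in\cH^2(L)$. Either $\phi_0\in\cP^2(L)$, or theorem~\ref{TB} applies to $L+\phi_0$ with $K=\cA(L+\phi_0)$. In both cases $\phi_0\in\overline{\cP^2(L)}$. This gives theorem~\ref{TA}.

The corollaries follow as in \cite{Co} from two published results, which are not used in the proof of theorems \ref{TA} and \ref{TB}. By Contreras and Iturriaga \cite[Theorem D and p.~934]{CI}, each potential in $\cP^2(L)$ is a limit of interior points of $\cH\cP^2(L)$. Therefore:

\begin{MainCor}
$\cH\cP^2(L)$ contains an open and dense subset of $\cH^2(L)$.
\end{MainCor}

Contreras, Figalli and Rifford \cite{CFR} proved that if $\dim M=2$, then $\cA(L+\phi)$ is hyperbolic for an open and dense set of $\phi\in C^2(M,\R)$. This yields the $C^2$ version of Ma\~n\'e's conjecture \cite{Ma} on surfaces:

\begin{MainCor}
If $\dim M=2$, then $\cH\cP^2(L)$ contains an open and dense subset of $C^2(M,\R)$.
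\end{MainCor}

The idea of the proof is the following. Take a periodic pseudo-orbit in $K$ whose jumps add up to $J$, and add to $L$ a potential of the order of $\e$ times the squared distance to its projection. Two points at distance $\delta\ge J$ from the pseudo-orbit can be joined along it at a cost $O(\delta^2)$. A semi-static curve never pays more than a competitor, so its excursions are cheap, and it stays within $O(J/\e)$ of the pseudo-orbit. If distinct strands of the pseudo-orbit are much farther apart than this, then two nearby orbits of the new Ma\~n\'e set can never separate. By hyperbolicity they coincide.

The closest earlier work is Contreras' proof in \cite{Co} and its first version \cite{Co0}. Both draw on ergodic optimization, in particular on \cite{ground}. We keep the following ingredients from that line of work. The comparison of an error with the distance between strands goes back to Yuan and Hunt \cite{YH}. The counting argument in proposition~\ref{PBQ} is due to Bressaud and Quas \cite{BQ}. The halving in proposition~\ref{Pgap} is due to Huang, Lian, Ma, Xu and Zhang \cite{H1,H2}; see also Bochi \cite{Bochi}. The use of a channel and of Bernard's subsolution \cite{Be} is taken from \cite{Co}. Lemma~\ref{Lends} is a form of Fathi's differentiability estimate \cite{Fa}, and lemma~\ref{Lexp} is a form of the classical expansivity of hyperbolic sets \cite{Bowen}.

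The simplification comes from three changes. First, in \cite{Co} the channel is centered at a true periodic orbit, so that each halving requires a new shadowing and a new estimate of the action. We center it at the pseudo-orbit, and a halving costs only a triangle inequality. Second, \cite{Co} follows Quas and Siefken \cite{QS} and bounds from below the action of all the successive excursions and returns of a semi-static curve. We bound from above the action of a single excursion. Third, we do not name the periodic orbit in advance. It is produced at the end by lemma~\ref{Lexp}, which is the only consequence of hyperbolicity that we need.

Section~\ref{S2} fixes the notation and states two lemmas. Section~\ref{S3} constructs the pseudo-orbit. Section~\ref{S4} constructs the potential and proves theorem~\ref{TB}. Appendix~\ref{SA} proves lemma~\ref{Lexp} from the definition of hyperbolicity.

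\section{Preliminaries.}\label{S2}

From now on $K$ is as in theorem~\ref{TB}, and a constant has been added to $L$ so that $c(L)=0$. Embed $M$ smoothly in some $\R^q$, so that $TM\subset\R^{2q}$, and let $\pi:TM\to M$ be the projection. All norms and distances are euclidean. The letter $C$ stands for positive constants, which may change from line to line. They depend only on $L$, $K$ and the choices made in this section.

Let $H$ be the Hamiltonian of $L$ and let $\varphi^\phi_t$ be the flow of $L+\phi$. The Legendre transform is a $C^1$ diffeomorphism, independent of $\phi$, which conjugates $\varphi^\phi_t$ to the flow of the $C^1$ Hamiltonian vector field of $H-\phi$. Hence $(t,\theta)\mapsto\varphi^\phi_t(\theta)$ is $C^1$, and it tends to $\varphi_t(\theta)$ in the $C^1$ topology on compact sets when $\|\phi\|_{C^2}\to0$. We measure the distance across the flow by
$$
D_\phi(\theta,\vartheta):=\min_{|s|\le1}\big|\varphi^\phi_s(\theta)-\vartheta\big|.
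$$
The next lemma says that this distance doubles in the future or in the past.

\begin{Lemma}\label{Lexp}
There are $N\ge2$ and $0<\eta\le1$ with the following property. Suppose that $\|\phi\|_{C^2}\le\eta$ and that $\theta,\vartheta\in TM$ satisfy
$$
d(\theta,K)\le\eta,\qquad|\theta-\vartheta|\le\eta,\qquad E_{L+\phi}(\theta)=E_{L+\phi}(\vartheta).
$$
Then for all $s_+,s_-\in[-2,2]$,
$$
2\,D_\phi(\theta,\vartheta)\le\max_\pm\big|\varphi^\phi_{\pm N+s_\pm}(\theta)-\varphi^\phi_{\pm N}(\vartheta)\big|.
$$
\end{Lemma}

The proof is in appendix~\ref{SA}.

Let $\|\phi\|_{C^2}\le1$. Then $|c(L+\phi)|\le1$ and $E_{L+\phi}=E_L-\phi$, so the compact set $\E:=\{E_L\le2\}$ contains $\cN(L+\phi)$ as well as $K$. By conservation of energy and Gronwall's inequality, there is $\Lambda$, independent of $\phi$, such that
\begin{equation}\label{lip}
|\varphi^\phi_t(\theta)-\varphi^\phi_t(\vartheta)|\le\Lambda\,|\theta-\vartheta|
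\qquad\text{for }\theta,\vartheta\in\E,\ |t|\le N.
\end{equation}

By Bernard's theorem \cite[Theorem A]{Be}, there is a critical subsolution with Lipschitz differential, that is, $u\in C^{1,1}(M,\R)$ with $H(x,d_xu)\le c(L)=0$ for all $x$. Put
$$
\ell(x,v):=L(x,v)-d_xu(v),\qquad X(x):=\partial_pH(x,d_xu).
$$
The vector field $X$ is Lipschitz. The uniformly convex function $\ell(x,\cdot)$ attains its minimum $-H(x,d_xu)\ge0$ at $X(x)$, so
\begin{equation}\label{coer}
|v-X(x)|^2\le C\,\ell(x,v).
\end{equation}
Since $\ell\ge0$, we have $\Phi_0(x,y)\ge u(y)-u(x)$. Thus a static curve satisfies
$$
A_\ell(\gamma|_{[s,t]})=-\Phi_0(\gamma(t),\gamma(s))-u(\gamma(t))+u(\gamma(s))\le0.
$$
It follows that $\ell=0$ on $K$, and that $K$ lies in the graph of $X$.

\begin{Lemma}\label{Lends}
There is $\delta_0>0$ with the following property. Let $z(t)=\pi\varphi_t(\theta)$ with $\theta\in K$, and let $1\le\tau\le2$ and $0\le\delta\le\delta_0$. If $y,y'\in M$ are within $\delta$ of $z(0)$, $z(\tau)$ respectively, then there is a curve $\beta:[0,\tau]\to M$ from $y$ to $y'$ with
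$$
|\beta(t)-z(t)|\le C\delta\quad\text{for all }t,\qquad A_\ell(\beta)\le C\delta^2.
$$
\end{Lemma}

\begin{proof}
Let $\Pi$ be a smooth retraction onto $M$ of a neighborhood of $M$ in $\R^q$. Let $h:[0,\tau]\to\R^q$ be the affine map with $h(0)=y-z(0)$ and $h(\tau)=y'-z(\tau)$, so that $|h|,|\dot h|\le2\delta$. For $|\lambda|\le1$ put $\beta_\lambda:=\Pi(z+\lambda h)$ and
$$
g(\lambda):=A_\ell(\beta_\lambda)=A_L(\beta_\lambda)+u(\beta_\lambda(0))-u(\beta_\lambda(\tau)).
$$
The first and second derivatives of $(\beta_\lambda,\dot\beta_\lambda)$ with respect to $\lambda$ are bounded by $C\delta$ and $C\delta^2$. Since $L$ is $C^2$ and $u$ is $C^{1,1}$, the derivative $g'$ has Lipschitz constant $C\delta^2$. But $g\ge0=g(0)$, so $g'(0)=0$ and $g(1)\le C\delta^2$. Take $\beta=\beta_1$.
\end{proof}

\section{Optimal specifications.}\label{S3}

\begin{Definition}
A {\it periodic specification}, or pseudo-orbit, of period $T\ge1$ is a right-continuous $T$-periodic map $\zeta:\R\to K$ which follows the flow $\varphi_t$ except at finitely many times in each period. For an interval $I$ let
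$$
J(I):=\sum_{t\in I}|\zeta(t)-\zeta(t^-)|.
$$
The {\it total jump} of $\zeta$ is $J:=J(\,]0,T]\,)$.
\end{Definition}

Since $K$ has no periodic orbits, $J>0$.

\begin{Proposition}\label{PBQ}
For each $p>0$ there are periodic specifications with $J\,T^p$ arbitrarily small.
\end{Proposition}

\begin{proof}
Let $f:=\varphi_N|_K$ and fix a finite partition of $K$ into sets of diameter at most $\eta$. The {\it itinerary of length $n$} of $\theta\in K$ is the word formed by the sets containing $\theta,f\theta,\dots,f^{n-1}\theta$. Let $W_n$ be the set of these words. As $|W_{m+n}|\le|W_m|\,|W_n|$, the sequence $\frac1n\log|W_n|$ converges to its infimum $h$.

Fix $n=2j+1$. If $\theta,\vartheta\in K$ have the same itinerary of length $n$, then the numbers $d_i:=D_0(f^i\theta,f^i\vartheta)$, $0\le i\le2j$, are at most $\eta$. By lemma~\ref{Lexp}, $d_i\le\frac12\max\{d_{i-1},d_{i+1}\}$ for $0<i<2j$. Applying this $j$ times, starting from $i=j$, gives
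\begin{equation}\label{mid}
D_0(f^j\theta,f^j\vartheta)\le2^{-j}\eta.
\end{equation}

For $w,w'\in W_n$ draw an arrow $w\to w'$ when $ww'\in W_{2n}$. An arrow leaves each vertex, so there are cycles. Let $k+1$ be the least number of arrows in a cycle. We claim that $k\le e^{o(n)}$, and we may assume $k\ge1$. A path with $k$ vertices repeats no vertex. It is also determined by its set of vertices. Otherwise, for some arrow $w\to w'$ of one such path, a second one would visit $w'$ before $w$, giving a cycle with at most $k$ arrows. Each word of $W_{kn}$ splits into a path with $k$ vertices. Hence
$$
e^{hkn}\le|W_{kn}|\le\binom{|W_n|}{k}\le\Big(\frac{e\,|W_n|}{k}\Big)^k,
$$
and $k\le e\,|W_n|\,e^{-hn}=e^{o(n)}$, as claimed.

Let $(w_i)$, $i\in\Z/(k+1)\Z$, be a shortest cycle, and choose $\theta_i\in K$ with itinerary $w_iw_{i+1}$. The points $f^n\theta_i$ and $\theta_{i+1}$ share the itinerary $w_{i+1}$. By \eqref{mid} there is $|s_i|\le1$ with
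$$
\big|\varphi_{nN+s_i}(f^j\theta_i)-f^j\theta_{i+1}\big|\le2^{-j}\eta.
$$
Concatenating the orbit segments which start at $f^j\theta_i$ and last $nN+s_i$, we obtain a periodic specification with
$$
T\le(k+1)(nN+1)\le e^{o(j)},\qquad J\le(k+1)\,2^{-j}\eta\le2^{-j}e^{o(j)}.
$$
Now let $j\to\infty$.
\end{proof}

\begin{Proposition}\label{Pgap}
For all $R,\delta>0$ there is a periodic specification $\zeta$ with $J<\delta$ such that
\begin{equation}\label{gap}
|\zeta(s)-\zeta(t)|\le RJ\quad\Longrightarrow\quad d(t-s,T\Z)<1.
\end{equation}
\end{Proposition}

\begin{proof}
Define $p$ by $2^p=1+R$ and start from a specification with $JT^p<\delta$. If \eqref{gap} fails, then by periodicity there are $s,t$ with $1\le t-s\le T/2$ and $|\zeta(s)-\zeta(t)|\le RJ$. Extend $\zeta|_{[s,t[}$ periodically. The new specification has period $1\le T'\le T/2$ and total jump
$$
J'\le J(\,]s,t]\,)+|\zeta(t)-\zeta(s)|\le(1+R)J.
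$$
Thus $J'(T')^p\le JT^p<\delta$. The period cannot be halved forever while staying at least $1$. So after finitely many steps \eqref{gap} holds, and still $J\le JT^p<\delta$.
\end{proof}

\section{The perturbed minimizers.}\label{S4}

Let $\zeta$ be any periodic specification, with period $T$ and total jump $J$. Put $Z:=\zeta(\R)$ and let $0<\e\le1$. The constants $C$, $C_i$ and $\delta_1$ below depend neither on $\zeta$ nor on $\e$.

\noindent{\bf The channel.}
Write $d(x):=d(x,\pi Z)$ for $x\in\R^q$. The regularized distance \cite[Ch.~VI, \S2, Theorem 2]{St} is a smooth function $\tilde d$ on $\{d>0\}$ such that
$$
d\le\tilde d\le Cd,\qquad|D\tilde d|\le C,\qquad|D^2\tilde d|\le C/d,
$$
with $C$ depending only on $q$. Fix a smooth function $\chi$ on $[0,\infty[$ with $0\le\chi(s)\le s^2$, which vanishes for $s\le\frac12$ and equals $s^2$ for $s\ge1$. Define
$$
\phi:=\e\,J^2\,\chi(\tilde d/J)\quad\text{on }M,
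$$
with $\phi=0$ where $d=0$. Then $\phi\ge0$ is smooth and vanishes near $\pi Z$. From $\chi(s)\ge s^2-1$, $|\chi'(s)|\le Cs$ and $|\chi''|\le C$ we get
\begin{equation}\label{chan}
\e\,\big(d(x)^2-J^2\big)\le\phi(x)\le C\,d(x)^2,\qquad\|\phi\|_{C^2}\le C\e.
\end{equation}
We take $\e$ so small that $\|\phi\|_{C^2}\le\eta$ for every $\zeta$, and write $\psi_t:=\varphi^\phi_t$.

The orbit segments which form $\zeta$ are also orbit segments of $\psi_t$. Let $|t|\le2$ and let $I$ be the interval between $s$ and $s+t$, open on the left and closed on the right. The function $\sigma\mapsto\psi_{s+t-\sigma}(\zeta(\sigma))$ changes only at the jumps of $\zeta$. Hence by \eqref{lip},
\begin{equation}\label{track}
|\psi_t(\zeta(s))-\zeta(s+t)|\le\Lambda\,J(I),\qquad\text{and likewise for }\varphi_t.
\end{equation}
Since $T\ge1$ we have $J(I)\le2J$, and therefore
\begin{equation}\label{track2}
|\psi_t(\theta)-\zeta(s+t)|\le C\,\big(|\theta-\zeta(s)|+J\big)
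\qquad\text{for }\theta\in\E,\ |t|\le1.
\end{equation}

Put
$$
F:=\ell+\phi,\qquad m:=-c(L+\phi).
$$
As $\phi\ge0$, we have $m\ge-c(L)=0$. The actions of a curve for $F-m$ and for $L+\phi+c(L+\phi)$ differ only by the increment of $u$ between its endpoints. So the definitions of critical value and of semi-static curve give:
\begin{enumerate}[(a)]
\item\label{fa} Every closed curve has $A_{F-m}\ge0$.
\item\label{fb} A segment of a semi-static curve of $L+\phi$ minimizes $A_{F-m}$ among all the curves with its endpoints, of any duration.
\end{enumerate}

\begin{Lemma}\label{Ljoin}
There is $\delta_1>0$ such that if $J\le\delta\le\delta_1$, then any $y,y'\in M$ with $d(y),d(y')<\delta$ are joined by a curve $\beta$, of duration at least $1$, with $A_F(\beta)\le C\delta^2$.
\end{Lemma}

\begin{proof}
Choose $s,s'$ with $|y-\pi\zeta(s)|<\delta$ and $|y'-\pi\zeta(s')|<\delta$. By periodicity we can assume $1\le s'-s\le2T$. Take a subdivision $s=t_0<\dots<t_n=s'$ with steps in $[1,2]$. Put $y_0:=y$, $y_n:=y'$, and $y_i:=\pi\zeta(t_i)$ for $0<i<n$. Let $e_i:=J(\,]t_i,t_{i+1}]\,)$, increased by $\delta$ when $i=0$ or $i=n-1$. Then $\sum e_i\le2J+2\delta\le4\delta$.

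By \eqref{track}, the curve $\pi\varphi_t(\zeta(t_i))$, $0\le t\le t_{i+1}-t_i$, stays within $Ce_i$ of $\pi Z$, and its endpoints are within $Ce_i$ of $y_i$ and $y_{i+1}$. If $\delta_1$ is small, lemma~\ref{Lends} gives a curve $\beta_i$ from $y_i$ to $y_{i+1}$ which stays within $Ce_i$ of $\pi Z$ and has $A_\ell(\beta_i)\le Ce_i^2$. By \eqref{chan}, $\phi\le Ce_i^2$ along $\beta_i$. The concatenation $\beta$ of the $\beta_i$ has
$A_F(\beta)\le C\sum e_i^2\le C\delta^2$.
\end{proof}

The next proposition is the main step. It does not require \eqref{gap}.

\begin{Proposition}\label{Ptrap}
There is $C_0\ge1$ such that, if $J$ is small enough in terms of $\e$, then
$$
d(\theta,Z)<C_0\,J/\e\qquad\text{for all }\theta\in\cN(L+\phi).
$$
\end{Proposition}

\begin{proof}
Lemma~\ref{Ljoin} with $y=y'\in\pi Z$ and $\delta=J$ gives a closed curve of duration at least $1$ with $A_F\le CJ^2$. By \eqref{fa}, $m\le CJ^2$.

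Write $\rho(\theta):=d(\theta,Z)$. Since $Z$ lies in the graph of the Lipschitz field $X$, we have $\rho(x,v)\le|v-X(x)|+C\,d(x)$. By \eqref{coer} and \eqref{chan} there are $C_1,C_2\ge1$ with
$$
\e\rho^2\le C_1(F+J^2)\le C_1(F-m)+C_2J^2.
$$
Define $\rho_0\ge J$ by $\e\rho_0^2=2C_2J^2$, and suppose that $J$ is so small that $2\rho_0\le\delta_1$. Then
\begin{equation}\label{out}
\rho\ge\rho_0\quad\Longrightarrow\quad\e\rho^2\le2C_1(F-m).
\end{equation}

Let $\theta\in\cN(L+\phi)$ and $\theta_t:=\psi_t(\theta)$. Since $\rho_0\le CJ/\e$, we may assume that $\rho(\theta)>\rho_0$. Let $]a,b[$ be the maximal interval containing $0$ on which $\rho(\theta_t)>\rho_0$. By \eqref{fb}, comparing with geodesics run in unit time, the $(F-m)$-actions of the segments of $\pi\theta_t$ have a common upper bound. So by \eqref{out} the interval $]a,b[$ is bounded, and $\rho(\theta_a)=\rho(\theta_b)=\rho_0$.

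Let $\beta$ be the curve from $\pi\theta_a$ to $\pi\theta_b$ given by lemma~\ref{Ljoin} with $\delta=2\rho_0$. Using \eqref{out}, then \eqref{fb}, then $m\ge0$,
$$
\frac{\e}{2C_1}\int_a^b\rho(\theta_t)^2\,dt
\le\int_a^b(F-m)(\theta_t)\,dt
\le A_{F-m}(\beta)\le A_F(\beta)\le C\rho_0^2.
$$
Thus $\int_a^b\rho(\theta_t)^2\,dt\le CJ^2/\e^2$. It follows that $\rho(\theta_t)\le CJ/\e$ for some $t\in[-1,0]$: take $t=a$ if $a\ge-1$, and otherwise use the mean value theorem on $[-1,0]$. Finally \eqref{track2} gives $\rho(\theta)\le C(\rho(\theta_t)+J)\le CJ/\e$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{TB}]
Fix a small $\e>0$. Let $\zeta$ be given by proposition~\ref{Pgap}, with $R$ to be chosen shortly and $J$ so small that proposition~\ref{Ptrap} applies. Let $\phi$ be its channel. Write $\cN:=\cN(L+\phi)$ and $r:=C_0J/\e\ge J$.

Suppose that $\theta,\vartheta\in\cN$ and $|\theta-\vartheta|\le RJ-2r$. By proposition~\ref{Ptrap} there are $s,t$ with $|\theta-\zeta(s)|<r$ and $|\vartheta-\zeta(t)|<r$. Then $|\zeta(s)-\zeta(t)|\le RJ$, so by \eqref{gap} we can take $|t-s|<1$. By \eqref{track2}, $|\psi_{t-s}(\theta)-\vartheta|\le C_3r$, where $C_3\ge1$ does not depend on $R$.

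Now choose $R:=(\Lambda C_3+2)\,C_0/\e$, and then $J$ so small that also $r':=C_3r\le\eta$. Then $RJ-2r=\Lambda r'$, and we have shown that
\begin{equation}\label{dich}
\theta,\vartheta\in\cN,\quad|\theta-\vartheta|\le\Lambda r'
\quad\Longrightarrow\quad D_\phi(\theta,\vartheta)\le r'.
\end{equation}

Let
$$
\cS:=\{(\theta,\vartheta)\in\cN\times\cN\mid|\theta-\vartheta|\le r'\},
\qquad\Delta:=\sup\nolimits_\cS D_\phi\le r'.
$$
Take $(\theta,\vartheta)\in\cS$. By \eqref{lip} and \eqref{dich} there are $|t_\pm|\le1$ such that the two pairs $\big(\psi_{\pm N+t_\pm}(\theta),\psi_{\pm N}(\vartheta)\big)$ belong to $\cS$. By the definition of $\Delta$, a further shift of at most $1$ gives $|s_\pm|\le2$ with
$$
|\psi_{\pm N+s_\pm}(\theta)-\psi_{\pm N}(\vartheta)|\le\Delta.
$$
Lemma~\ref{Lexp} applies, because $d(\theta,K)<r\le\eta$, $|\theta-\vartheta|\le\eta$, and $\cN$ lies in one energy level. It gives $2D_\phi(\theta,\vartheta)\le\Delta$. Taking the supremum over $\cS$, we conclude that $\Delta=0$.

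Let $\theta\in\cN$. By compactness there are integers $i<j$ with $(\psi_{2i}(\theta),\psi_{2j}(\theta))\in\cS$. Since $\Delta=0$, we have $\psi_{2i+s}(\theta)=\psi_{2j}(\theta)$ for some $|s|\le1$. So $\theta$ is periodic. As $\|\phi\|_{C^2}\le C\e$ and $\e$ is arbitrarily small, the theorem follows.
\end{proof}

\appendix
\section{Expansivity.}\label{SA}

\begin{proof}[\bf Proof of Lemma~\ref{Lexp}]
Since $K$ has no singularities, $Y\ne0$ on $K$ and $T\cE|_K=\ker dE_L$. For $\xi\in K$ and $w\in T_\xi\cE$, let $|w|_\perp$ be the distance from $w$ to the line $\R Y(\xi)$. The splitting is continuous and $K$ is compact, so $|w|_\perp$ is uniformly comparable to $|w^s|+|w^u|$, where $w^s$ and $w^u$ are the components of $w$ in $E^s$ and $E^u$. The component $w^u$ grows exponentially in the future, and $w^s$ in the past. Hence there is $N\ge2$ such that
\begin{equation}\label{lin}
\max_\pm|D\varphi_{\pm N}\,w|_\perp\ge3\,|w|_\perp\qquad\text{for all }w\in T\cE|_K.
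\end{equation}

Suppose that, with this $N$, the lemma fails for each $\eta=1/n$. Let $\phi_n$, $\theta_n$, $\vartheta_n$, $s^n_\pm$ be the counterexamples, and write $\psi^n_t:=\varphi^{\phi_n}_t$. Passing to a subsequence, $\theta_n$ and $\vartheta_n$ converge to a point $\xi\in K$. Choose $|s_n|\le1$ such that $\xi_n:=\psi^n_{s_n}(\theta_n)$ satisfies
$$
d_n:=|\xi_n-\vartheta_n|=D_{\phi_n}(\theta_n,\vartheta_n)\le\tfrac1n,
$$
and put $t^n_\pm:=s^n_\pm-s_n$. The failure of the lemma means that, for both signs,
\begin{equation}\label{fail}
\big|\psi^n_{\pm N+t^n_\pm}(\xi_n)-\psi^n_{\pm N}(\vartheta_n)\big|<2d_n.
\end{equation}
In particular $d_n>0$. Any limit point $t$ of the bounded sequences $s_n$ or $t^n_\pm$ satisfies $\varphi_t(\xi)=\xi$. As $\xi$ is not periodic, these sequences tend to $0$.

Passing to a further subsequence, $(\vartheta_n-\xi_n)/d_n$ converges to a unit vector $w$ tangent to $TM$ at $\xi$. The functions $E_{L+\phi_n}$ take equal values at $\xi_n$ and $\vartheta_n$, and they converge to $E_L$ in the $C^1$ topology. So $w\in T_\xi\cE$. For large $n$ the minimum which defines $d_n$ is attained at an interior point $s_n$. So $w$ is orthogonal to $Y(\xi)$, and $|w|_\perp=1$.

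By the $C^1$ convergence of the flows, the vector in \eqref{fail} equals
$$
t^n_\pm\,\big(Y(\varphi_{\pm N}(\xi))+o(1)\big)-d_n\,\big(D\varphi_{\pm N}\,w+o(1)\big).
$$
Since $Y\ne0$ on $K$, the ratios $t^n_\pm/d_n$ are bounded. Dividing \eqref{fail} by $d_n$ and taking a limit gives $|D\varphi_{\pm N}\,w|_\perp\le2$ for both signs. This contradicts \eqref{lin}.
\end{proof}

\end{document}
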